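\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Os}{\mathscr{O}}
\newcommand{\Gs}{\mathscr{G}}
\newcommand{\mf}{\mathfrak m}
\newcommand{\pf}{\mathfrak p}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{problem}[equation]{Problem}

\title[Tight subspaces and Terao's conjecture]{On tight subspaces and Terao's conjecture for families of arrangements}
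\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a freeness criterion which compares a hyperplane arrangement with its trace on a subspace of arbitrary codimension that is not a flat. It holds over every field. In positive characteristic it shows that, under a condition in codimension two, freeness in a one-parameter family of bounded height is decided by a single arrangement of higher rank over a finite field. Terao's conjecture therefore holds along these families, in every rank. We also describe the derivation module of any arrangement over a finite field by the ideal of a union of subspaces of codimension two. This yields an explicit freeness criterion for the families of rank three.
\end{abstract}

\maketitle

\section{Introduction}

A central hyperplane arrangement $\Ac$ over a field $\KK$ is free if its module $D(\Ac)$ of logarithmic vector fields is free. Terao's conjecture \cite[Conj.~4.138]{OT} predicts that, once $\KK$ is fixed, the intersection lattice $L(\Ac)$ decides whether this is the case. Tsujie \cite{Tsu} recently found a counterexample over $\FF_{121}$ by reducing one arrangement of $27$ lines at two primes above $11$. Over the complex numbers the conjecture is open. It holds for at most twenty lines \cite{Twenty}, while its extension to generic splitting types fails for $21$ lines \cite{AAS}.

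\bigskip

Yuzvinsky \cite{Yuz} used his lattice sheaf cohomology to show that the free arrangements form an open subset of the realization space of a lattice. Tsujie's example does not settle whether this subset is also closed, that is, whether freeness can be lost along a connected family with constant lattice. M\"ucksch \cite{Muc} related Yuzvinsky's freeness criterion to the splitting theorem of Horrocks \cite{Hor}.

Our aim is to use another form of Horrocks' theorem to control freeness in families. We view the members of a family as the traces of one fixed arrangement on a moving subspace. We do not decide Yuzvinsky's closedness question in general, nor Terao's conjecture in characteristic zero.

\bigskip

Let $\Bc$ be an arrangement in a vector space $U$ and let $V\subseteq U$ be a subspace of codimension $r$ which lies in no hyperplane of $\Bc$. The \emph{trace} of $\Bc$ on $V$ is the arrangement $\Bc^V=\{H\cap V\mid H\in\Bc\}$, taken without multiplicities. For a subspace $X$ we put $\Bc_X=\{H\in\Bc\mid X\subseteq H\}$.

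\begin{definition}
The subspace $V$ is \emph{tight} for $\Bc$ if there are homogeneous $\theta_1,\ldots,\theta_r\in D(\Bc)$ which span $U/V$ at the generic point of $V$ and satisfy
\[
\deg\theta_1+\cdots+\deg\theta_r=|\Bc|-|\Bc^V|.
\]
\end{definition}

The spanning condition alone implies the inequality $\geq$, see Proposition \ref{prop:split}. Our principal theorem is the following.

\begin{theorem}\label{thm:main}
Let $V$ be tight for $\Bc$ and $\dim V\geq3$. Then the following are equivalent:
\begin{itemize}
\item[i)] $\Bc$ is free;
\item[ii)] $\Bc^V$ is free, and $\Bc_X$ is free for all $X\in L(\Bc^V)$ of codimension at most two in $V$.
\end{itemize}
In this case the exponents of $\Bc$ are those of $\Bc^V$ together with the degrees of $\theta_1,\ldots,\theta_r$.
\end{theorem}

The closest earlier results are Terao's addition-deletion theorem \cite[Thm.~4.51]{OT}, Yoshinaga's criterion \cite{Yos04} and Abe's division theorem \cite{Abe}, which all restrict to a hyperplane. Here the codimension is arbitrary and $V$ is allowed to move. Freeness passes from one trace up to $\Bc$, and then down to every other tight trace.

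\bigskip

Tight subspaces are abundant in positive characteristic. Let $\ell\geq3$, let $a_1,\ldots,a_\ell\geq0$ be integers with sum $r\geq1$, and put
\begin{align*}
W&=\{w\in\FF_q[t]^\ell\mid \deg w_i\leq a_i\text{ for all }i\},\\
W^-&=\{w\in\FF_q[t]^\ell\mid \deg w_i< a_i\text{ for all }i\}.
\end{align*}
Each $w\neq0$ defines a hyperplane $\sum w_ix_i=0$ over $\FF_q(t)$. Let $\Mc$ and $\Mc^-$ be the sets of hyperplanes obtained from $W$ and $W^-$. A \emph{family of height} $(a_1,\ldots,a_\ell)$ is any arrangement $\Ac$ with
\[
\Mc^-\subseteq\Ac\subseteq\Mc.
\]
Its \emph{lift} $\Bc$ is the set of all $w\in W\setminus\{0\}$, up to $\FF_q^*$, whose hyperplane belongs to $\Ac$. We regard $\Bc$ as an arrangement over $\FF_q$ in the dual space of $W$, which has dimension $\ell+r$.

For an element $c$ of an extension field of $\FF_q$ write $\deg c=[\FF_q(c):\FF_q]$, possibly infinite. If $\deg c>\max a_i$, the forms $w(c)=\sum w_i(c)x_i$ with $w\in\Bc$ define an arrangement $\Ac_c$. We call $c$ \emph{admissible} if $\deg c>r$. All minors of vectors in $W$ have degree at most $r$, so $L(\Ac_c)\simeq L(\Ac)$ for admissible $c$. Consider the following condition, which does not involve $c$.
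\begin{itemize}
\item[(L)] For every $\FF_q(t)$-subspace $P$ spanned by at most two elements of $\Bc$, the arrangement $\Bc\cap P$ is free.
\end{itemize}

\begin{theorem}\label{thm:family}
Let $\Ac$ be a family with lift $\Bc$ and let $c$ be admissible. Then $\Bc$ is free if and only if $\Ac_c$ is free and \textup{(L)} holds.

In particular, if \textup{(L)} holds, then either all admissible members $\Ac_c$ are free or none is.
\end{theorem}

\bigskip

To decide the freeness of the lift we describe the derivation module of an arbitrary arrangement over a finite field. The Frobenius derivations $\phi_j=\sum_i x_i^{q^j}\partial/\partial x_i$ are tangent to all $\FF_q$-rational hyperplanes.

\begin{theorem}\label{thm:Z}
Let $\Bc$ be an arrangement over $\FF_q$ in a space of dimension $N\geq2$ with coordinate ring $R$. Let $I(\Bc)\subseteq R$ be the ideal of the union of all $\FF_q$-rational subspaces of codimension two which lie in no hyperplane of $\Bc$. Put $m=|\Bc|-(1+q+\cdots+q^{N-2})$. Then there is an exact sequence
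\[
0\longrightarrow\bigoplus_{j=0}^{N-2}R\phi_j\longrightarrow D(\Bc)\longrightarrow I(\Bc)(-m)\longrightarrow0.
\]
\end{theorem}

\begin{remark}\label{rem:cohom}
If there is no such subspace, then $I(\Bc)=R$ and $\Bc$ is free. This case is due to Yoshinaga \cite{Yos06}. In general, local cohomology at the homogeneous maximal ideal gives
\[
H^{n+1}_\mf(D(\Bc))\simeq H^n_\mf(R/I(\Bc))(-m)\qquad(0<n\leq N-3).
\]
For locally free $\Bc$ the groups on the left are those appearing in Yuzvinsky's criterion, cf.\ \cite{Muc}.
\end{remark}

In rank three the two theorems combine to an explicit criterion. It also covers members whose lattice is degenerate.

\begin{theorem}\label{thm:three}
Let $\Ac$ be a family of height $(a_1,a_2,a_3)$ which satisfies \textup{(L)}. Then the following are equivalent:
\begin{itemize}
\item[i)] $\Ac_c$ is free for one admissible $c$;
\item[ii)] $\Ac_c$ is free for all $c$ with $\deg c>\max a_i$;
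\item[iii)] $I(\Bc)$ is the unit ideal, or it is generated by two forms whose degrees add up to $2q^{r+1}+1-|\Ac|$.
\end{itemize}
\end{theorem}

Condition (L) leaves much room. In height $(a_1,a_2,0)$ it holds as soon as at most $q$ lines of $\Mc$ through $(0:0:1)$ are omitted, whichever of the other $q^{r+2}$ lines are chosen. The freeness problem for these families contains the freeness problem for all line arrangements over $\FF_q$, see Proposition \ref{prop:examples}.

\bigskip

Section \ref{sec:prelim} collects standard facts and the version of Horrocks' theorem that we need. Theorem \ref{thm:main} is proved in Section \ref{sec:tight} and Theorem \ref{thm:Z} in Section \ref{sec:finite}. Section \ref{sec:families} contains the proofs of Theorems \ref{thm:family} and \ref{thm:three} and the examples. In Section \ref{sec:concl} we discuss the limits of the method.

\section{Recollection and preliminaries}\label{sec:prelim}

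Throughout, $U$ is a $\KK$-vector space of dimension $N$ with coordinate ring $R$. We identify $\Der_\KK(R)$ with $U\otimes R$. The degree of a derivation is the degree of its coefficients.

\subsection{Hyperplane arrangements}

For $H\in\Bc$ fix a linear form $\alpha_H$ with kernel $H$. We put $Q(\Bc)=\prod_{H\in\Bc}\alpha_H$ and
\[
D(\Bc)=\{\theta\in U\otimes R\mid\theta(\alpha_H)\in\alpha_HR\text{ for all }H\in\Bc\}.
\]
We use the following facts, see \cite[Ch.~4]{OT}.

The graded module $D(\Bc)$ is reflexive and contains $Q(\Bc)\cdot(U\otimes R)$. Its formation commutes with field extensions, so these do not affect freeness. Its localization at a prime $\pf$ depends only on the hyperplanes with $\alpha_H\in\pf$. If $\Bc$ is free, so is every $\Bc_X$. If $\Bc\neq\emptyset$, the Euler derivation spans a direct summand of $D(\Bc)$.

The determinant of any $N$ elements of $D(\Bc)$ is divisible by $Q(\Bc)$. By Saito's criterion they form a basis if and only if the quotient is a nonzero constant.

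\subsection{Frobenius derivations}

Suppose that $U^*=W\otimes_{\FF_q}\KK$ for an $\FF_q$-vector space $W$. An arrangement over $\FF_q$ is a subset of the set $\PP(W)$ of one-dimensional subspaces of $W$. We have $\phi_j(w)=w^{q^j}$ for $w\in W$, so $\phi_j$ belongs to the derivation module of every such arrangement. For $\FF_q$-independent elements $w_1,\ldots,w_s$ of a domain, Moore's formula states that
\begin{equation}\label{eq:moore}
\det\bigl(w_k^{q^j}\bigr)_{0\leq j<s,\ 1\leq k\leq s}=\prod_{w\in\PP\langle w_1,\ldots,w_s\rangle}w
\end{equation}
up to a factor in $\FF_q^*$.

\subsection{Sheaves}

The next lemma is a variant of Horrocks' restriction theorem. For a hyperplane in place of a plane, see Abe and Yoshinaga \cite{AY}. We include the usual proof by formal neighbourhoods.

\begin{lemma}\label{lem:horrocks}
Let $\KK$ be algebraically closed, let $M$ be a finitely generated graded reflexive $R$-module, and let $\Pi\subseteq\PP(U)$ be a projective plane. Suppose that $\wt M$ is locally free at every point of $\Pi$ and that $\wt M|_\Pi$ is a direct sum of line bundles. Then $M$ is free.
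\end{lemma}

\begin{proof}
Let $J\subseteq R$ be the ideal of $\Pi$ and let $\Pi_k$ be the subscheme defined by $J^k$. For a coherent sheaf $\Gs$ put
\[
\widehat\Gamma(\Gs)=\varprojlim_k H^0(\Pi_k,\Gs|_{\Pi_k}).
\]
This functor is left exact, because completion of coherent sheaves is exact. The ring $R/J^k$ is Cohen--Macaulay of dimension three. Hence $H^0(\Pi_k,\Os(d))=(R/J^k)_d$, and $\widehat\Gamma(\Os(d))=R_d$. As $M$ is reflexive, it is the kernel of a map between graded free modules. Therefore
\begin{equation}\label{eq:formal}
\widehat\Gamma(\wt M(d))=M_d\qquad\text{for all }d.
\end{equation}

Choose a graded free module $F$ and an isomorphism $\wt F|_\Pi\to\wt M|_\Pi$. The obstruction to extending a homomorphism from $\Pi_k$ to $\Pi_{k+1}$ lies in
\[
H^1\bigl(\Pi,\ \wt F^\vee\otimes\wt M\otimes(J^k/J^{k+1})^\sim\bigr).
\]
This group vanishes, since the sheaf is a sum of line bundles on a plane. By \eqref{eq:formal} our isomorphism is the restriction of a graded homomorphism $\Phi:F\to M$.

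The determinant of $\Phi$ is a map between graded reflexive modules of rank one, so it is given by a homogeneous polynomial. This polynomial has no zero on $\Pi$ and is thus a nonzero constant. So $\Phi$ is an isomorphism at all primes of height one. Both modules are reflexive, hence $\Phi$ is an isomorphism.
\end{proof}

\section{Restriction to tight subspaces}\label{sec:tight}

Let $V\subseteq U$ be cut out by independent linear forms $y_1,\ldots,y_r$ and assume that $V$ lies in no hyperplane of $\Bc$. Put
\[
\ell=N-r,\qquad S=R/(y_1,\ldots,y_r),\qquad\Ac=\Bc^V.
\]
A bar denotes restriction to $V$. Let $M_0\subseteq U\otimes S$ be the image of $D(\Bc)$. It has rank $N$ because $\overline{Q(\Bc)}\neq0$. Its reflexive hull $M\subseteq U\otimes S$ is the intersection of its localizations at the primes of height one. We regard $D(\Ac)\subseteq V\otimes S$ as a submodule of $U\otimes S$.

\begin{proposition}\label{prop:split}
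Let $\theta_1,\ldots,\theta_r\in D(\Bc)$ be homogeneous and suppose that $\delta:=\det\bigl(\overline{\theta_j(y_i)}\bigr)\neq0$. Then
\[
\sum_j\deg\theta_j\geq|\Bc|-|\Ac|.
\]
If equality holds, then
\[
M=D(\Ac)\oplus S\bar\theta_1\oplus\cdots\oplus S\bar\theta_r.
\]
\end{proposition}

\begin{proof}
The sum $M'=D(\Ac)+\sum_jS\bar\theta_j$ is direct because $\delta\neq0$. In particular, $M'$ is reflexive. Let $\pf$ be a prime of $S$ of height one. We claim that $M'_\pf\subseteq M_\pf$, and that $M'_\pf$ has a basis whose determinant is $Q(\Ac)\delta$ up to a unit of $S_\pf$.

If $Q(\Ac)\notin\pf$, then also $\overline{Q(\Bc)}\notin\pf$. So $M_\pf=U\otimes S_\pf$ and $D(\Ac)_\pf=V\otimes S_\pf$, and the claim follows.

Otherwise $\pf=(\alpha_H)$ for some $H\in\Ac$. Choose a basis $v_1,\ldots,v_{\ell-1}$ of $H$ and a vector $v_\ell\in V$ with $\alpha_H(v_\ell)=1$. Then $v_1,\ldots,v_{\ell-1},\alpha_Hv_\ell$ is a basis of $D(\Ac)_\pf$, which gives the assertion about the determinant. The last basis element can be replaced by the Euler derivation of $V$. The constant fields $v_1,\ldots,v_{\ell-1}$ and the Euler derivation of $U$ belong to $D(\Bc_H)$. This module agrees with $D(\Bc)$ at the preimage of $\pf$ in $R$. Hence $D(\Ac)_\pf\subseteq M_\pf$, and the claim is proved.

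The determinant of any $N$ elements of $M_\pf=(M_0)_\pf$ is divisible by $\overline{Q(\Bc)}$. By the claim, $\overline{Q(\Bc)}$ divides $Q(\Ac)\delta$ in every $S_\pf$, and therefore in $S$. Comparing degrees gives the inequality.

In the case of equality, $Q(\Ac)\delta$ is a constant multiple of $\overline{Q(\Bc)}$. Cramer's rule then expresses every element of $M_\pf$ as an $S_\pf$-linear combination of the basis of $M'_\pf$. The reflexive modules $M$ and $M'$ thus agree at all primes of height one, so they are equal.
\end{proof}

This comparison of determinants is modelled on the proof of the multiple addition theorem \cite{MAT}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\Bc$ is free. A basis of $D(\Bc)$ stays independent on $V$, since its determinant restricts to $\overline{Q(\Bc)}\neq0$. Hence $M=M_0\simeq D(\Bc)\otimes_RS$ is free, and Proposition \ref{prop:split} gives
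\begin{equation}\label{eq:sum}
D(\Bc)\otimes_RS=D(\Ac)\oplus S\bar\theta_1\oplus\cdots\oplus S\bar\theta_r.
\end{equation}
So the graded module $D(\Ac)$ is free, and the exponents are as stated. Every $\Bc_X$ is free as well.

Conversely, assume ii). We may take $\KK$ algebraically closed. Choose a plane $\Pi\subseteq\PP(V)$ which is disjoint from $\PP(X)$ for all $X\in L(\Ac)$ of codimension at least three. Let $x\in\Pi$ and let $X$ be the intersection of the hyperplanes of $\Ac$ through $x$. Then $X$ has codimension at most two in $V$, and the hyperplanes of $\Bc$ through $x$ are those of $\Bc_X$. So $\wt{D(\Bc)}$ is locally free at $x$.

Near $\Pi$, the restriction of $\wt{D(\Bc)}$ to $\PP(V)$ is therefore locally free. It maps isomorphically onto $\wt{M_0}$, which has the same rank, and so it equals $\wt M$ there. Thus
\[
\wt{D(\Bc)}|_\Pi\simeq\wt M|_\Pi.
\]
By Proposition \ref{prop:split} and the freeness of $\Ac$, the module $M$ is free. Lemma \ref{lem:horrocks} now shows that $D(\Bc)$ is free.
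\end{proof}

\section{Arrangements over finite fields}\label{sec:finite}

In this section $W$ is any $\FF_q$-vector space of dimension $N$ and $\Bc\subseteq\PP(W)$. The ideal $I(\Bc)$ is the intersection of the primes generated by those two-dimensional subspaces of $W$ which contain no element of $\Bc$. Define
\[
\psi:D(\Bc)\to R,\qquad\psi(\theta)=\det(\phi_0,\ldots,\phi_{N-2},\theta)/Q(\Bc).
\]
This map lowers degrees by $m$.

\begin{proof}[Proof of Theorem \ref{thm:Z}]
Let $J$ be the image of $\psi$. We first compute $J_\pf$ for a prime $\pf$ of height at most two. Put $\rho=\dim(W\cap\pf)\leq2$ and choose a basis $w_1,\ldots,w_N$ of $W$ whose first $\rho$ elements span $W\cap\pf$. Let $\partial_1,\ldots,\partial_N$ be the dual basis and put
\[
\Delta_k=\det(\phi_0,\ldots,\phi_{N-2},\partial_k).
\]
By \eqref{eq:moore}, $\Delta_k$ is, up to a constant, the product of the elements of $\PP\langle w_i\mid i\neq k\rangle$. Let $Q'$ be the product of the elements of $\Bc$ which lie in $\pf$. There are three cases.

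If $\rho\leq1$, then $\Delta_1\notin\pf$. So $Q'\partial_1\in D(\Bc)_\pf$ is mapped to a unit.

If $\rho=2$ and $\Bc$ has an element in $\pf$, we may take it to be $w_2$. In $R_\pf$ the minor $\Delta_1$ is a unit times $w_2$. So $(Q'/w_2)\partial_1\in D(\Bc)_\pf$ is mapped to a unit.

If $\rho=2$ and $\Bc$ has no element in $\pf=(w_1,w_2)$, then $J_\pf$ is generated by all the $\Delta_k$. They lie in $\pf$, and $\Delta_1,\Delta_2$ are unit multiples of $w_2,w_1$. So $J_\pf=\pf R_\pf$.

In each case $J_\pf=I(\Bc)_\pf$.

The first case also shows that the maximal minors of $(\phi_0,\ldots,\phi_{N-2})$ generate an ideal of height at least two. By the Hilbert--Burch theorem, $\ker\psi$ is the free module with basis $\phi_0,\ldots,\phi_{N-2}$.

Now let $\pf$ have height at least three. Then $\depth(\ker\psi)_\pf\geq3$, and $\depth D(\Bc)_\pf\geq2$ by reflexivity. Hence $\depth J_\pf\geq2$, and $\pf$ is not associated to $R/J$. So both $J$ and $I(\Bc)$ are determined by their localizations at primes of height at most two, and they are equal.
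\end{proof}

\begin{proposition}\label{prop:ci}
For $N\geq3$ the following are equivalent:
\begin{itemize}
\item[i)] $D(\Bc)$ has a homogeneous basis containing $\phi_0,\ldots,\phi_{N-3}$;
\item[ii)] $I(\Bc)=R$, or $I(\Bc)$ is generated by two forms whose degrees add up to $q^{N-2}-m$.
\end{itemize}
If they hold, every three-dimensional subspace of $W$ contains an element of $\Bc$.
\end{proposition}

\begin{proof}
Assume i) and let $\eta,\eta'$ be the remaining basis elements. Let $f,g$ be their coefficients in $\phi_{N-2}$. By Saito's criterion the image of $\psi$ is $(f,g)$, and $\deg\eta+\deg\eta'=m+q^{N-2}$. If $I(\Bc)\neq R$, then this ideal has height two. So $f$ and $g$ are nonzero and
\[
\deg f+\deg g=2q^{N-2}-\deg\eta-\deg\eta'=q^{N-2}-m.
\]

Assume ii). If $I(\Bc)=R$, the sequence of Theorem \ref{thm:Z} splits. Otherwise let $f,g$ be the two generators and choose homogeneous $\eta,\eta'$ with $\psi(\eta)=f$ and $\psi(\eta')=g$. The determinant of $\phi_0,\ldots,\phi_{N-3},\eta,\eta'$ has degree $|\Bc|$. By Saito's criterion it suffices to show that it is nonzero.

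Let $\pf$ be a minimal prime of $I(\Bc)$. Then $D(\Bc)_\pf=U\otimes R_\pf$, and this module is generated by $\phi_0,\ldots,\phi_{N-2},\eta,\eta'$. All $\phi_j$ are tangent to the subspace defined by $\pf$, which has dimension $N-2$. By \eqref{eq:moore}, the fields $\phi_0,\ldots,\phi_{N-3}$ already span it at its generic point. By Nakayama's lemma the generator $\phi_{N-2}$ can be omitted. The other $N$ generators are then independent, as required.

Finally, suppose that a three-dimensional subspace $W'\subseteq W$ contains no element of $\Bc$, and let $\pf$ be the prime it generates. Again $D(\Bc)_\pf=U\otimes R_\pf$. Modulo $\pf$, the $N-2$ fields $\phi_0,\ldots,\phi_{N-3}$ annihilate $W'$, so they are dependent. This contradicts i).
\end{proof}

\section{Proofs of Theorems \ref{thm:family} and \ref{thm:three}}\label{sec:families}

Let $W$, $W^-$, $\Ac$ and its lift $\Bc$ be as in the introduction. Thus $N=\ell+r$ and $\dim W^-=r$. For $c\in\KK$ the map $w\mapsto w(c)$ embeds $\KK^\ell$ as a subspace $V_c$ of $U=\Hom_{\FF_q}(W,\KK)$. If $\deg c>\max a_i$, then $V_c$ lies in no rational hyperplane and $\Bc^{V_c}=\Ac_c$.

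The \emph{weight} of a line $L\subseteq\FF_q(t)^\ell$, or of a vector spanning it, is $h_L=\dim_{\FF_q}(W\cap L)$. If $h_L\geq1$ and $w$ is a generator of $L$ with coprime polynomial entries, then
\[
W\cap L=\{fw\mid\deg f<h_L\},\qquad W^-\cap L=\{fw\mid\deg f<h_L-1\}.
\]
So $\Mc^-\subseteq\Ac$ means that $\Bc$ contains all elements of $\PP(W)$ of weight at least two.

\begin{lemma}\label{lem:tight}
If $c$ is admissible, then $V_c$ is tight for $\Bc$, with derivations $\phi_1,\ldots,\phi_r$.
\end{lemma}

\begin{proof}
Since $c$ is admissible, $|\Ac_c|=|\Ac|$. Summing over the lines of weight at least two, we obtain
\begin{align*}
|\Bc|-|\Ac_c|&=\sum_L\Bigl(\frac{q^{h_L}-1}{q-1}-1\Bigr)=q\sum_L|\PP(W^-\cap L)|\\
&=q\,|\PP(W^-)|=q+q^2+\cdots+q^r.
\end{align*}
This is the sum of the degrees of $\phi_1,\ldots,\phi_r$.

Let $u_1,\ldots,u_r$ be a basis of $W^-$. The subspace $V_c$ is cut out by the forms $y_k=(tu_k)\otimes1-u_k\otimes c$, and
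\[
\overline{\phi_j(y_k)}=(c^{q^j}-c)\,u_k(c)^{q^j}.
\]
We have $c^{q^j}\neq c$ for $1\leq j\leq r$, and the forms $u_k(c)$ are independent over $\FF_q$. By \eqref{eq:moore} the determinant of this matrix is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
For admissible $c$, vectors of $W$ are dependent over $\FF_q(t)$ if and only if their values at $c$ are dependent over $\KK$. Hence the arrangements $\Bc_X$, for $X\in L(\Ac_c)$ of codimension at most two, are exactly the arrangements $\Bc\cap P$ in (L). Now apply Lemma \ref{lem:tight} and Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Here $N=r+3$, and the count in Lemma \ref{lem:tight} gives
\[
q^{N-2}-m=2q^{r+1}+1-|\Ac|.
\]
Thus iii) is condition ii) of Proposition \ref{prop:ci}.

Assume i). By Theorem \ref{thm:family} the lift is free. The Euler derivation is part of a homogeneous basis of $D(\Ac_c)$. By \eqref{eq:sum} and the graded Nakayama lemma, $\phi_0,\ldots,\phi_r$ are part of a homogeneous basis of $D(\Bc)$. Proposition \ref{prop:ci} gives iii).

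Assume iii). Then $\Bc$ is free, so all admissible members are free. It remains to treat $c$ of degree $j$ with $\max a_i<j\leq r$. In this case $\Ac_c$ is defined over $\FF_{q^j}$. For $x\in\FF_{q^j}^3$, the $\FF_q$-linear map $W\to\FF_{q^j}$, $w\mapsto w(c)(x)$, has a kernel of dimension at least $N-j\geq3$. By Proposition \ref{prop:ci} this kernel contains an element of $\Bc$. So every $\FF_{q^j}$-rational point lies on a line of $\Ac_c$, and $\Ac_c$ is free by Theorem \ref{thm:Z} over $\FF_{q^j}$. This proves ii), which clearly implies i).
\end{proof}

We turn to the examples. In height $(a_1,a_2,0)$ write $W=G\oplus\FF_qz$, where $z=(0,0,1)$ and $G$ consists of the vectors with third entry zero. All vectors $z+g$ with $g\in G$ have weight one.

\begin{lemma}\label{lem:L}
A family of height $(a_1,a_2,0)$ satisfies \textup{(L)} if $\PP(G)\setminus\Bc$ contains no projective line. This is the case if $|\PP(G)\setminus\Bc|\leq q$.
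\end{lemma}

\begin{proof}
Let $P$ be as in (L) and put $W'=W\cap P$. Arrangements of rank at most two are free, so assume $\dim W'\geq3$. By Theorem \ref{thm:Z}, applied to $W'$, it suffices to show that every two-dimensional subspace of $W'$ contains an element of $\Bc$.

For $W'\subseteq G$ this is the hypothesis. Otherwise $W'\cap G$ is a hyperplane of $W'$. It has dimension at least two and lies in a single $\FF_q(t)$-line. Its nonzero elements have weight at least two, so they all belong to $\Bc$, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:examples}
Let $\Cc$ be a nonempty arrangement in $\FF_q^3$ and let $h\geq1$. There is a family $\Ac$ of height $(h,h,0)$ which satisfies \textup{(L)}, has $|\Cc|+2(q^{2h+1}-q)$ lines, and whose admissible members are free if and only if $\Cc$ is free.
\end{proposition}

\begin{proof}
Embed $\FF_{q^2}$ in the ring of $2\times2$ matrices over $\FF_q$ and let $G_0\subseteq G$ consist of the images of $(t^h,1)$ under these matrices. Then $\dim G_0=2$, and every nonzero element of $G_0$ has weight one. Regard $\Cc$ as a subset of $\PP(G_0\oplus\FF_qz)$ which contains an element $x$ of $\PP(G_0)$. Put $Y=\PP(G_0)\setminus\Cc$, choose a linear projection $\pi:G\to G_0$, and define
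\[
\Bc=(\PP(G)\setminus Y)\ \cup\ \Cc\ \cup\ \{z+g\mid g\in G\setminus G_0,\ \pi(g)\in\FF_qx\}.
\]
Only elements of weight one are omitted, so $\Bc$ is the lift of a family $\Ac$. Since $|Y|\leq q$, Lemma \ref{lem:L} gives (L). With $r=2h$ we have
\[
|\Bc|=|\PP(G)|-(q+1)+|\Cc|+(q^{r+1}-q).
\]
Subtracting $q+\cdots+q^r$ gives the stated value of $|\Ac|$. In particular,
\[
2q^{r+1}+1-|\Ac|=2q+1-|\Cc|.
\]

A two-dimensional subspace of $W$ containing no element of $\Bc$ is spanned by some $y\in Y$ and some $z+g$. The set $\pi(g+\FF_qy)$ meets $\FF_qx$, which forces $g\in G_0$. So these subspaces are exactly the two-dimensional subspaces of $G_0\oplus\FF_qz$ containing no element of $\Cc$. Hence $I(\Bc)=I(\Cc)R$.

The assertion now follows from Theorem \ref{thm:three} and from Proposition \ref{prop:ci} for $\Cc$, whose condition i) simply says that $\Cc$ is free.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

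The local condition in Theorem \ref{thm:main} cannot be dropped. Take $q=2$ and height $(1,1,0)$, and let $\Ac$ consist of $\Mc^-$ and the line defined by $z$. This is a near-pencil of four lines, so it is free. Identify $G$ with the $2\times2$ matrices over $\FF_2$. Then $\Bc\cap G$ consists of the nine matrices of rank one, and the six invertible matrices form two skew lines. By Remark \ref{rem:cohom} the arrangement $\Bc\cap G$ is not free, and hence neither is $\Bc$.

\bigskip

Theorem \ref{thm:family} restricts where Terao's conjecture can fail along the admissible members of a family of bounded height. The lift must already be non-free over some flat of codimension two. Our method gives no information in that case.

\begin{problem}
Is freeness constant on the admissible members of a family which does not satisfy (L)?
\end{problem}

Finally, Theorem \ref{thm:main} holds in characteristic zero as well. What is missing there is a general source of derivations to take the place of the $\phi_j$.

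\begin{problem}
Which non-rigid free complex arrangements are traces of a rigid arrangement on a moving tight subspace?
\end{problem}

\end{document}
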